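\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\KK}{\mathcal{K}}
\newcommand*{\DD}{\mathcal{D}}
\newcommand*{\ind}[1]{\mathbf{1}_{#1}}

\begin{document}

\title{Hardy's operator minus identity and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H-I$, the Hardy operator minus the identity, on $L^p(w)$ for all weights for which it is bounded. For positive decreasing functions and $0<p<\infty$ we find the optimal upper and lower bounds for its norm in terms of the Ari\~no--Muckenhoupt constant of $w$. For $p>1$ we describe all weights which attain the upper bound. For positive functions and for general functions we find the optimal upper bounds in terms of Muckenhoupt's constant, and we characterize the exact norm for each weight by a first order differential equation. Sharp weighted comparisons of $H$ and its dual follow.
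\end{abstract}

\maketitle

\section{Introduction}

The Hardy operator and its dual act on functions on the half-line by
\[
Hf(t)=\frac1t\int_0^t f(s)\,ds,\qquad H^*f(t)=\int_t^\infty f(s)\,\frac{ds}{s}.
\]
Given $0<p<\infty$ and a weight $w\geq0$ which does not vanish almost everywhere, put
\[
\|f\|_w=\Bigl(\int_0^\infty|f|^pw\Bigr)^{1/p},\qquad W(t)=\int_0^tw(s)\,ds,\qquad V(t)=\int_t^\infty\frac{w(s)}{s^p}\,ds .
\]
Let $p>1$, $p'=p/(p-1)$, and $w>0$. By Muckenhoupt's theorem \cite{Mu}, $H$ is bounded on $L^p(w)$ if and only if the quantity
\[
[w]_p=p^{1/p}(p')^{1/p'}\sup_{t>0}V(t)^{1/p}\sigma(t)^{1/p'},\qquad\text{where }\sigma(t)=\int_0^tw^{1-p'},
\]
is finite, and then $\|Hf\|_w\leq[w]_p\|f\|_w$. On positive decreasing functions the relevant condition is that of Ari\~no and Muckenhoupt \cite{AM}. We write $w\in B_p$ if $0<W(t)<\infty$ for all $t>0$ and
\[
\|w\|_{B_p}=\sup_{t>0}\rho(t)<\infty,\qquad\text{where }\rho(t)=\frac{t^pV(t)}{W(t)}.
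\]
The same conditions decide whether $H-I$ is bounded. Its norm is harder to find, because of the cancellation between the two terms.

For $w\equiv1$ the problem is solved. The norm on positive decreasing functions was computed by Kruglyak and Setterqvist \cite{KS} (integer $p\geq2$), Boza and Soria \cite{BS11} ($p\geq 2$), and Kolyada \cite{Ko} ($1<p\leq2$). General functions were treated by Ba\~nuelos and Janakiraman \cite{BJ} and Strzelecki \cite{St17}, and positive functions by Boza and Soria \cite{BS19}.

Two weighted results are closest to ours. Boza and Soria \cite{BS11} showed that the norm of $H-I$ on positive decreasing functions equals $\|w\|_{B_p}^{1/p}$ if $p=1$, or if $p\geq2$ and
\begin{equation}\label{eq:BS}
t^{p-1}V(t)\leq \frac{w(t)}{p-1}\quad\text{a.e.}
\end{equation}
Strzelecki \cite{St20} found the norms on all three classes of functions for $p\geq1$ and the power weights $w(t)=t^a$.

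Later work has dealt with sequences \cite{Si,BBS}, with $H^*-I$ \cite{BSi}, and with weighted $\ell^\infty$ spaces \cite{BDS}. For general weights and $1<p<\infty$, inequalities for $H-I$ on decreasing functions have been characterized up to multiplicative constants \cite{CGMP}, and the dependence of the norm of $H$ itself on $\|w\|_{B_p}$ was studied in \cite{BS17}. We know of no sharp result for $H-I$ in this range which goes beyond \eqref{eq:BS} and power weights.

Here we remove both restrictions. For each of the three classes of functions we obtain the optimal bound valid for all admissible weights. On decreasing functions, for $p>1$, power weights turn out to be extremal in the whole class $B_p$. On the two larger classes the extremal weights which we find oscillate rapidly. For these two classes we also characterize the norm for every individual weight.

\section{Results}

Throughout, `positive' functions may vanish, `decreasing' and `increasing' are meant in the weak sense, and functions to which $H-I$ is applied are real and integrable on bounded intervals. Let $A_{p,w}$, $B_{p,w}$, $C_{p,w}$ be the best constants $K$ in
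\begin{equation}\label{eq:main}
\|Hf-f\|_w\leq K\|f\|_w
\end{equation}
for positive decreasing, positive, and general $f$, respectively.

For $b>0$ define $\KK_p(b)=(1+b)^{1/p}-1$ if $0<p\leq1$, and
\begin{equation}\label{eq:K}
\KK_p(b)^p=
\begin{dcases}
\max_{0\leq\alpha\leq 1/(1+b)}\frac{b(1-\alpha)^p}{b\alpha^p+1-(1+b)\alpha}&\text{if }1<p<2,\\
\max_{1/(1+b)\leq\beta\leq1}\frac{(1-\beta)^p+(1+b)\beta-1}{\beta^p}&\text{if }p\geq2.
\end{dcases}
\end{equation}
For example, $\KK_2(b)=\max\{\sqrt b,b\}$. If
\begin{equation}\label{eq:a}
1+a=\frac{pb}{1+b},
\end{equation}
then $\|t^a\|_{B_p}=b$, and for $p\geq 1$ the number $\KK_p(b)$ is the constant found for the weight $t^a$ in \cite[Theorem~2.2]{St20}. In particular, for $p>1$ that theorem gives $\KK_p(b)=b$ when $b\geq\max\{\theta,1/\theta\}$, where $\theta=p^{1/(p-1)}-1$.

\begin{theorem}\label{thm:A}
Let $0<p<\infty$ and $b>0$. Every weight with $\|w\|_{B_p}\leq b$ satisfies
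\[
\|w\|_{B_p}^{1/p}\leq A_{p,w}\leq\KK_p(b).
\]
Both bounds are optimal:
\[
\sup\{A_{p,w}:\|w\|_{B_p}\leq b\}=\KK_p(b),\qquad \inf\{A_{p,w}:\|w\|_{B_p}=b\}=b^{1/p}.
\]
\end{theorem}

Next we determine when the upper bound is attained.

\begin{theorem}\label{thm:eq}
Let $1<p<\infty$, $w\in B_p$, $b=\|w\|_{B_p}$, and $b_p=\min\{p-1,\frac1{p-1}\}$.
\begin{enumerate}[(a)]
\item If $b\leq b_p$, then $A_{p,w}=\KK_p(b)=b^{1/p}$.
\item If $b>b_p$, then $\KK_p(b)>b^{1/p}$. In this case $A_{p,w}=\KK_p(b)$ if and only if there are $r_n>0$ such that, with $a$ as in \eqref{eq:a},
\begin{equation}\label{eq:dil}
\lim_{n\to\infty}\frac{W(r_nt)}{W(r_n)}=t^{1+a}\quad\text{for all }t>0.
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{eq:BS} implies $\|w\|_{B_p}\leq1/(p-1)$, see \eqref{eq:Gamma} below. Thus (a) contains the theorem of Boza and Soria. It also covers $1<p<2$ and weights with gaps in their support, and by (b) the threshold $b_p$ cannot be raised. The proof will show that \eqref{eq:dil} holds whenever $\rho(t)\to b$ as $t\to0$ or as $t\to\infty$. So $A_{p,w}=\KK_p(\|w\|_{B_p})$ for every weight in $B_p$ for which $\rho$ is monotone.

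We pass to the larger classes of functions. For $h>0$ let
\[
N_p(h)^p=\max\{\xi^p+(h\xi+\eta)^p:\ \xi,\eta\geq0,\ \xi^p+\eta^p=1\}.
\]
Maximizing first over $\eta$ for fixed $\xi$, one finds that $N_p(h)$ is the unique $K>1$ with $(K^p-1)^{1/p}(1-K^{-p'})^{1/p'}=h$.

\begin{theorem}\label{thm:BC}
For $1<p<\infty$ and $h>0$,
\[
\sup\{B_{p,w}:[w]_p\leq h\}=(1+h^p)^{1/p},\qquad \sup\{C_{p,w}:[w]_p\leq h\}=N_p(h).
\]
The suprema are the same if $[w]_p$ is replaced by the norm of $H$ on $L^p(w)$.
\end{theorem}

For $p=2$ these values are $\sqrt{1+h^2}$ and $h/2+\sqrt{1+h^2/4}$, while the power weight with $[t^a]_2=h$ gives only $\max\{1,h-1\}$. For $p=1$ see Remark~\ref{rem:p1}.

Our last theorem concerns a fixed weight. For $K>1$ and a closed interval $J\ni0$ put
\[
\Psi(s)=\max_{x\in J}\bigl(|1-x|^p-K^p|x|^p+sx\bigr),
\]
and consider locally absolutely continuous solutions $\Phi\colon(0,\infty)\to(0,\infty)$ of
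\begin{equation}\label{eq:ode}
t^p\Phi'(t)+w(t)\,\Psi\Bigl(\frac{pt^{p-1}\Phi(t)}{w(t)}\Bigr)=0\quad\text{a.e.}
\end{equation}

\begin{theorem}\label{thm:ode}
Let $1<p<\infty$, $w>0$, and $K>1$.
\begin{enumerate}[(a)]
\item Suppose that $[w]_p<\infty$. Then $C_{p,w}\leq K$ (resp.\ $B_{p,w}\leq K$) if and only if \eqref{eq:ode} with $J=\RR$ (resp.\ $J=[0,\infty)$) has a solution.
\item Suppose that $w\in B_p$ and that $w(t)/t^{\max\{p-2,0\}}$ is increasing. Then $A_{p,w}\leq K$ if and only if \eqref{eq:ode} with $J=[0,1]$ has a solution such that $t^p\Phi\leq K^pW$.
\end{enumerate}
In both parts one may replace $=$ by $\leq$ in \eqref{eq:ode}. The constants in question are at least $1$, so each is the infimum of those $K>1$ for which its condition holds.
\end{theorem}

This is an analogue for $H-I$ of the criterion of Beesack \cite{Be} and Tomaselli \cite{To} for $H$. For $p=2$ and $J=\RR$ we get the Riccati equation
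\[
t^2\Phi'+w+\frac{(t\Phi-w)^2}{(K^2-1)w}=0.
\]
For $w=t^a$, taking for $\Phi$ a multiple of $V$ gives the majorization used in \cite{St20}.

The criterion in (b) is sufficient without the monotonicity assumption, but then it is no longer necessary (Remark~\ref{rem:fail}). For weights covered neither by Theorem~\ref{thm:eq} nor by Theorem~\ref{thm:ode}(b) we do not have a formula for $A_{p,w}$.

Finally, we extend the comparisons of $H$ and $H^*$ from \cite{Ko} and \cite[Corollary~2.4]{St20} to general weights.

\begin{corollary}\label{cor:dual}
Let $0<p<\infty$, $b>0$, and $f\geq0$.
\begin{enumerate}[(a)]
\item If $t^pV(t)\leq bW(t)<\infty$ for all $t>0$, then $\|Hf\|_w\leq\KK_p(b)\|H^*f\|_w$.
\item If $W(t)\leq bt^pV(t)<\infty$ for all $t>0$, then $\|H^*f\|_w\leq\KK_p(b)\|Hf\|_w$.
\end{enumerate}
In each case no smaller constant works for all such weights.
\end{corollary}

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:A} and~\ref{thm:eq} are proved in Section~\ref{sec:A}, Theorem~\ref{thm:BC} in Section~\ref{sec:BC}, Theorem~\ref{thm:ode} in Section~\ref{sec:ode}, and Corollary~\ref{cor:dual} in Section~\ref{sec:dual}.

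\section{Preliminaries}\label{sec:prelim}

Given $b>0$, we write $c=1/(1+b)$. Let $\DD$ be the class of nonzero, positive, decreasing $C^1$ functions on $[0,\infty)$ with bounded support. It suffices to test $A_{p,w}$ on $\DD$. Indeed, let $f$ be positive and decreasing. Truncating $f$ and taking smooth averages over $[t,t+1/n]$, we get $f_n\in\DD$ with $f_n\leq f$ and $f_n\to f$ a.e. Then $Hf_n\to Hf$, and Fatou's lemma applies.

\subsection{Lower bounds}

\begin{lemma}\label{lem:low}
\begin{enumerate}[(a)]
\item If $w\in B_p$, then $A_{p,w}^p\geq\|w\|_{B_p}$.
\item If $p>1$ and $[w]_p<\infty$, then $C_{p,w}\geq B_{p,w}\geq1$.
\item If $p>1$ and $a$ is given by \eqref{eq:a}, then $A_{p,t^a}\geq\KK_p(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f=\ind{(0,r)}$ we have $\|Hf-f\|_w^p/\|f\|_w^p=\rho(r)$, which gives (a). For (b) take $f=\ind{[1,1+\varepsilon]}$ and note that $Hf\leq\varepsilon$. For (c) we use the functions from \cite[Lemma~3.1]{St20},
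\[
f=\beta t^{\beta-1}\ind{(0,1)}+\alpha t^{\alpha-1}\ind{[1,\infty)},\qquad 0\leq\alpha<c<\beta\leq1.
\]
A direct computation gives
\[
\frac{\|Hf-f\|_{t^a}^p}{\|f\|_{t^a}^p}=\frac{(\beta-c)(1-\alpha)^p+(c-\alpha)(1-\beta)^p}{(\beta-c)\alpha^p+(c-\alpha)\beta^p}.
\]
For $\beta=1$ and for $\alpha=0$ these are the two quotients in \eqref{eq:K}.
\end{proof}

\subsection{An affine majorant}

The majorant below was constructed case by case in \cite{St20}. We include a short proof, together with the information on contact points needed later.

\begin{lemma}\label{lem:maj}
Let $p>1$, $b>0$, and $K=\KK_p(b)$. There is $D\geq1$ such that
\[
v(x):=(1-x)^p-K^px^p\leq D\bigl(1-(1+b)x\bigr)=:u(x),\qquad x\in[0,1].
\]
Moreover, $K^p\geq b$, and the following are equivalent: {\rm(i)} $b\leq b_p$; {\rm(ii)} $K^p=b$; {\rm(iii)} $u(0)=v(0)$ and $u(1)=v(1)$.
\end{lemma}

\begin{proof}
We have $v''(x)=p(p-1)\bigl((1-x)^{p-2}-K^px^{p-2}\bigr)$. So on $[0,1]$ the function $v$ is first concave and then convex if $p<2$, and first convex and then concave if $p\geq2$ (for $p=2$ one of the two parts is degenerate). Its least concave majorant $\hat v$ is therefore obtained by replacing $v$ with a chord on one interval, which has $1$ as an endpoint if $p<2$ and $0$ as an endpoint if $p\geq2$. Hence $\hat v(c)$ is the largest value at $c$ of the chords over $[\alpha,1]$, $\alpha\leq c$, if $p<2$, and of the chords over $[0,\beta]$, $\beta\geq c$, if $p\geq2$. These values are, respectively,
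\begin{gather*}
\frac{c}{1-\alpha}\Bigl[b(1-\alpha)^p-K^p\bigl(b\alpha^p+1-(1+b)\alpha\bigr)\Bigr],\\
\frac c\beta\Bigl[(1-\beta)^p+(1+b)\beta-1-K^p\beta^p\Bigr].
\end{gather*}
By \eqref{eq:K}, $\hat v(c)=0$. Let $u$ be a supporting line of $\hat v$ at $c$. It has the stated form, and
\[
u(0)-v(0)=D-1\geq0,\qquad u(1)-v(1)=K^p-Db\geq0.
\]
This shows that $K^p\geq b$ and that (ii) is equivalent to (iii).

Put $v_0(x)=(1-x)^p-bx^p$ and $\ell(x)=1-(1+b)x$. These functions agree at $0$ and $1$, and (i) says exactly that $v_0'(0)\leq\ell'\leq v_0'(1)$. If (ii) holds, then $v_0=v\leq u=\ell$, and (i) follows. Conversely, assume (i). On its interval of concavity $v_0$ lies below its tangent at $0$ or at $1$, hence below $\ell$. On its interval of convexity it lies below $\ell$, because it does so at both ends. Thus all chords of $v_0$ are nonpositive at $c$, which by the formulas above means that $K^p\leq b$.
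\end{proof}

\subsection{Method of the proof}

In \cite{St20} the majorant is combined with an integration by parts which is exact only for power weights. For $w\in B_p$ and decreasing $f$ the error has a sign. The reason is that $f(Hf)^{p-1}$ is decreasing, a fact familiar from proofs of the Ari\~no--Muckenhoupt theorem (cf.\ \cite{Ne}). We shall need the error explicitly.

Let $\|w\|_{B_p}\leq b$. By Fubini's theorem,
\begin{equation}\label{eq:Gamma}
\Gamma(r):=\int_0^\infty\min\{1,(r/t)^p\}w(t)\,dt=(1+\rho(r))W(r)=p\int_0^rs^{p-1}V(s)\,ds.
\end{equation}
Hence $r\Gamma'/\Gamma=p\rho/(1+\rho)\leq p(1-c)$. For $L\geq1$ this gives $\Gamma(Lr)\leq(1+b)L^{p(1-c)}W(r)$, and so
\begin{equation}\label{eq:doub}
W(Lr)\leq(1+b)L^pW(r),\qquad r^pV(Lr)\leq(1+b)L^{-pc}W(r).
\end{equation}

Let $g$ be a positive, decreasing, absolutely continuous function with bounded support, and let $G(t)=pt^{-p}\int_0^tg(s)s^{p-1}\,ds$. Writing $g(s)=\int_s^\infty|g'|$, we get $\int gw=\int W|g'|$ and $\int Gw=\int\Gamma|g'|$. Therefore
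\begin{equation}\label{eq:id}
(1+b)\int_0^\infty gw-\int_0^\infty Gw=\int_0^\infty(b-\rho)W|g'|\geq0.
\end{equation}

For $f\in\DD$ we use the notation $y=Hf$ and $x=f/y\in[0,1]$. Note that $ty'=f-y\leq0$ and
\begin{equation}\label{eq:yp}
y(t)^p=pt^{-p}\int_0^tf(s)y(s)^{p-1}s^{p-1}\,ds.
\end{equation}
If $p>1$, then $g=fy^{p-1}$ is decreasing, with
\begin{equation}\label{eq:g}
|g'|=|f'|y^{p-1}+(p-1)fy^{p-2}(y-f)/t,
\end{equation}
and $G=y^p$. If $p\leq1$, we take $g=f^p$, and \eqref{eq:yp} gives $y^p\leq G$. Thus \eqref{eq:id}, with H\"older's inequality when $p>1$, yields the known estimate
\begin{equation}\label{eq:H}
\|Hf\|_w^p\leq(1+b)^{\max\{1,p\}}\|f\|_w^p.
\end{equation}

\begin{proposition}\label{prop:def}
Let $p>1$, $\|w\|_{B_p}\leq b$, $f\in\DD$, and $g=fy^{p-1}$. With $K,D,u,v$ as in Lemma~\ref{lem:maj},
\[
K^p\|f\|_w^p-\|Hf-f\|_w^p=\int_0^\infty(u-v)(x)\,y^pw+D\int_0^\infty(b-\rho)W|g'|.
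\]
Both integrands are nonnegative.
\end{proposition}

\begin{proof}
The left-hand side equals $-\int v(x)y^pw$. Moreover, $-u(x)y^p=D\bigl((1+b)g-G\bigr)$, so it remains to apply \eqref{eq:id}.
\end{proof}

\section{Decreasing functions}\label{sec:A}

The inequality $A_{p,w}^p\geq\|w\|_{B_p}$ is Lemma~\ref{lem:low}(a). We divide the rest of the proof of Theorem~\ref{thm:A} into three parts.

\begin{proof}[The upper bound for $p>1$]
Proposition~\ref{prop:def} gives $A_{p,w}\leq\KK_p(b)$. By Lemma~\ref{lem:low}(c) there is equality for $w=t^a$.
\end{proof}

\begin{proof}[The upper bound for $0<p\leq1$]
Since $Hf-f\geq0$, the reverse Minkowski inequality and \eqref{eq:H} give
\[
\|Hf-f\|_w+\|f\|_w\leq\|Hf\|_w\leq(1+b)^{1/p}\|f\|_w.
\]
To see that this is optimal, fix $1<q<1+b$. For large $\theta$ put $\tau=1+1/\theta$ and
\[
I_n=[\theta^n,\tau\theta^n],\qquad w=\sum_{n\in\ZZ}q^n|I_n|^{-1}\ind{I_n}.
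\]
If $\tau\theta^{n-1}<t\leq\tau\theta^n$, then $W(t)\geq q^n/(q-1)$ and $t^pV(t)\leq\tau^pq^n/(1-q\theta^{-p})$. So $\|w\|_{B_p}\leq b$ for all large $\theta$.

Let $f=1$ on $(0,\theta)$, $f=q^{-n/p}$ on $[\theta^n,\theta^{n+1})$ for $1\leq n\leq N$, and $f=0$ elsewhere. Then $\|f\|_w^p=N+q/(q-1)$. For $t\in I_n$, $1\leq n\leq N$,
\[
Hf(t)-f(t)=\frac1t\int_0^{\theta^n}\bigl(f(s)-f(t)\bigr)\,ds\geq\frac{q^{1/p}-1}{\tau}\,q^{-n/p}.
\]
Letting $N\to\infty$, we obtain $A_{p,w}\geq(q^{1/p}-1)/\tau$. Now let $\theta\to\infty$ and then $q\to1+b$.
\end{proof}

\begin{proof}[Optimality of the lower bound]
Let $N>p$, and let $\varepsilon>0$ be so small that $0<b':=\varepsilon/(p-\varepsilon)<b$. Put
\[
w_0=\varepsilon t^{\varepsilon-1}\ind{(0,1)},\qquad w=w_0+bNt^{p-N-1}\ind{[1,\infty)}.
\]
For this $w$ we have $\rho(t)=b'+(b-b')t^{p-\varepsilon}$ on $(0,1]$ and $\rho\leq b$ on $[1,\infty)$. Hence $\|w\|_{B_p}=b$. Also $\|w_0\|_{B_p}\leq b'$ and $\int w_0=1$. For $f\in\DD$ and $t\geq1$ we have $0\leq Hf(t)-f(t)\leq Hf(1)\leq\|Hf\|_{w_0}$. The upper bound and \eqref{eq:H}, both applied to $w_0$, give
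\[
A_{p,w}^p\leq\KK_p(b')^p+(1+b')^{\max\{1,p\}}\frac{bN}{N-p}.
\]
Since $\KK_p(b')\to0$ as $b'\to0$ (for $p>1$ by Lemma~\ref{lem:maj}), the right-hand side tends to $b$ as $\varepsilon\to0$ and $N\to\infty$. This completes the proof of Theorem~\ref{thm:A}.
\end{proof}

Part (a) of Theorem~\ref{thm:eq} and the first assertion of (b) follow from Theorem~\ref{thm:A} and Lemma~\ref{lem:maj}. It remains to prove the equivalence in (b).

\begin{proof}[Sufficiency of \eqref{eq:dil}]
The weights $w_n(t)=r_nw(r_nt)/W(r_n)$ satisfy $A_{p,w_n}=A_{p,w}$. By \eqref{eq:dil}, $\int_0^T\phi w_n\to(1+a)\int_0^T\phi t^a\,dt$ for every $\phi\in C[0,T]$. Passing to the limit in \eqref{eq:main} for $f\in\DD$, first with the left-hand integral restricted to $[0,T]$, we get $A_{p,w}\geq A_{p,t^a}=\KK_p(b)$.
\end{proof}

\begin{proof}[Necessity of \eqref{eq:dil}]
Let $b>b_p$ and $A_{p,w}=K=\KK_p(b)$. Choose $f_n\in\DD$ with $\|Hf_n\|_w=1$ and $K^p\|f_n\|_w^p-\|Hf_n-f_n\|_w^p\to0$. Define $y_n,x_n,g_n$ as in Section~\ref{sec:prelim}, and put
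\[
d\mu_n=y_n^pw\,dt,\qquad d\nu_n=\bigl[(u-v)(x_n)y_n^pw+(b-\rho)W|g_n'|\bigr]\,dt.
\]
Each $\mu_n$ is a probability measure, and the total mass of $\nu_n$ tends to $0$ by Proposition~\ref{prop:def}. By \eqref{eq:id} and \eqref{eq:H},
\begin{equation}\label{eq:mean}
\int x_n\,d\mu_n\to c,\qquad\|f_n\|_w\geq c.
\end{equation}

Fix $L>1$. Choose $L_0>1$ with $(1+b)L_0^{-pc}\leq b/4$, and let
\[
M=LL_0,\qquad e_n(t)=\frac{\nu_n([t,Mt])}{W(t)y_n(t)^p}.
\]
By Fubini's theorem and \eqref{eq:doub},
\[
\int e_n\,d\mu_n=\int\log\frac{W(s)}{W(s/M)}\,d\nu_n(s)\to0.
\]
Consequently, from any sets $S_n$ with $\liminf\mu_n(S_n)>0$ we can pick $t_n\in S_n$ with $e_n(t_n)\to0$. Having picked them, we \emph{normalize} by replacing $w$ with $t_nw(t_n\cdot)/W(t_n)$ and $f_n$ with $f_n(t_n\cdot)/y_n(t_n)$. After this,
\begin{equation}\label{eq:norm}
\nu_n([1,M])\to0,\qquad W\geq1\ \text{ and }\ 1/M\leq y_n\leq1\ \text{ on }[1,M].
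\end{equation}

We claim that there are $\delta>0$ and $t_n$ such that $e_n(t_n)\to0$ and, for large $n$,
\begin{equation}\label{eq:claim}
x_n(t_n)\leq1-\delta,\qquad f_n(Lt_n)\geq\delta y_n(t_n).
\end{equation}
By Lemma~\ref{lem:maj}, at least one of the following cases occurs.

\emph{Case 1: $u(1)>v(1)$.} For some $\delta_0>0$ we have $u-v\geq\delta_0$ on $[1-\delta_0,1]$, so $\mu_n(x_n>1-\delta_0)\to0$. By \eqref{eq:doub} and \eqref{eq:mean},
\[
\int\Bigl(\frac{f_n(Lt)}{y_n(t)}\Bigr)^pd\mu_n(t)=\int_0^\infty W(r/L)\,|(f_n^p)'(r)|\,dr\geq cL^{-p}\|f_n\|_w^p\geq c^{p+1}L^{-p}.
\]
The first integrand is at most $1$. Hence, for small $\delta$, the set of points satisfying \eqref{eq:claim} has $\mu_n$-measure bounded away from zero, and the claim follows.

\emph{Case 2: $u(0)>v(0)$.} Now $u-v\geq\delta_0$ on some interval $[0,\delta_0]$, so $\mu_n(x_n\leq\delta_0)\to0$. Fix $0<\delta<1-c$. By \eqref{eq:mean} we can pick $t_n$ with $\delta_0<x_n(t_n)\leq1-\delta$ and $e_n(t_n)\to0$. Normalize, and put $\eta=\delta_0/M$. It suffices to show that $f_n(L)\geq\eta/2$ for large $n$.

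Suppose that this fails along a subsequence. Then $f_n$ drops from $\eta$ to $\eta/2$ on an interval $I_n\subset[1,L]$, and $\int_{I_n}|g_n'|\geq M^{1-p}\eta/2$ by \eqref{eq:g}. In view of \eqref{eq:norm}, for large $n$ there is $s\in I_n$ with $\rho(s)\geq b/2$. By \eqref{eq:doub} and the choice of $L_0$,
\[
\int_s^{L_0s}w\geq s^p\bigl(V(s)-V(L_0s)\bigr)\geq\frac b4W(s)\geq\frac b4.
\]
On $[s,L_0s]\subset[1,M]$ we have $x_n\leq\eta M=\delta_0$. Thus $\nu_n([1,M])\geq\delta_0M^{-p}b/4$, which contradicts \eqref{eq:norm}. The claim is proved.

Take $t_n$ from the claim and normalize. The function $t(y_n-f_n)$ has derivative $-tf_n'\geq0$. So \eqref{eq:claim} gives $f_n\geq\delta$ and $y_n-f_n\geq\delta/L$ on $[1,L]$. By \eqref{eq:g}, $|g_n'|$ is bounded below on $[1,L]$ by a positive constant independent of $n$. In terms of the original weight, \eqref{eq:norm} now yields
\[
\int_1^L\bigl(b-\rho(t_nt)\bigr)\,dt\to0.
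\]
Apply this with $L=k^2$ and put $r_k=kt_n$, with $n=n(k)$ large enough. Then $\rho(r_k\cdot)\to b$ in $L^1_{\mathrm{loc}}(0,\infty)$. Since $\rho(t)/t^p=V(t)/W(t)$ is decreasing and $\rho\leq b$, the convergence holds at every point. Therefore
\[
\frac{\Gamma(r_kt)}{\Gamma(r_k)}=\exp\int_1^t\frac{p\rho(r_ks)}{1+\rho(r_ks)}\,\frac{ds}s\to t^{1+a},
\]
and \eqref{eq:dil} follows because $W=\Gamma/(1+\rho)$.
\end{proof}

\section{Positive and general functions}\label{sec:BC}

Recall that the norm of $H$ is at most $[w]_p$. To prove Theorem~\ref{thm:BC} it is thus enough to obtain the upper bounds when this norm is at most $h$, and to approach them with weights satisfying $[w]_p\leq h$.

\begin{proof}[The upper bounds]
If $f\geq0$, then $|Hf-f|^p\leq f^p+(Hf)^p$. Hence $B_{p,w}^p\leq1+h^p$.

For general $f$ let $E=\{f\cdot Hf>0\}$, $f_1=|f|\ind{E}$, and $f_2=|f|-f_1$. The function $F(t)=\int_0^tf$ satisfies $|F|'=f\operatorname{sgn}F\leq f_1$ a.e., so $|Hf|\leq Hf_1$. Considering $E$ and its complement separately, we get
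\[
|Hf-f|^p\leq f_1^p+(Hf_1+f_2)^p.
\]
By Minkowski's inequality,
\[
\|Hf-f\|_w^p\leq\|f_1\|_w^p+\bigl(h\|f_1\|_w+\|f_2\|_w\bigr)^p\leq N_p(h)^p\|f\|_w^p.\qedhere
\]
\end{proof}

\begin{proof}[Optimality]
Fix $0<h'<h$, and let $\Lambda>1$ be so large that
\[
h'':=h'(1+\Lambda^{-p})^{1/p}(1+\Lambda^{-p'})^{1/p'}<h.
\]
Put $\kappa=p\Lambda/(2h')$ and $a=p-1-\kappa$, so that $[t^a]_p=p/\kappa$. Define
\[
E_n=\{t>0:\lfloor n\log t\rfloor\text{ is even}\},\qquad w_n=t^a\bigl(\ind{E_n}+\Lambda^p\ind{E_n^c}\bigr).
\]
In the variable $\log t$, the functions $V$ and $\sigma$ for $w_n$ are integrals of an exponential against a function of period $2/n$. Their ratios to the corresponding functions for $t^a$ therefore converge, uniformly in $t$, to the mean values $(1+\Lambda^p)/2$ and $(1+\Lambda^{-p'})/2$. Hence $[w_n]_p\to h''$, and $[w_n]_p\leq h$ for large $n$.

For $R>1$ let $\varphi=(\log R)^{-1/p}t^{\kappa/p-1}\ind{[1,R]}$. Then
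\begin{equation}\label{eq:eig}
\|\varphi\|_{t^a}=1,\qquad\Bigl\|\frac\kappa pH\varphi-\varphi\Bigr\|_{t^a}^p\leq\frac{2}{\kappa\log R}.
\end{equation}
Given $\xi,\eta\geq0$, put
\[
f_n=\Bigl(\xi\ind{E_n}-\frac\eta\Lambda\ind{E_n^c}\Bigr)\varphi,\qquad\lambda=\frac{h'}\Lambda\Bigl(\xi-\frac\eta\Lambda\Bigr).
\]
The indicators $\ind{E_n}$ converge weakly$^*$ to $1/2$. So $Hf_n\to\lambda(\kappa/p)H\varphi$ pointwise and, by dominated convergence, in $L^p(t^a)$. For the same reason,
\[
2\|f_n\|_{w_n}^p\to\xi^p+\eta^p,\qquad 2\|\lambda\varphi-f_n\|_{w_n}^p\to|\lambda-\xi|^p+|\Lambda\lambda+\eta|^p.
\]
Let $S=\sup\{C_{p,w}:[w]_p\leq h\}$. We use $w_n\leq\Lambda^pt^a$ and \eqref{eq:eig}, and let first $n\to\infty$ and then $R\to\infty$. This gives
\[
|\lambda-\xi|^p+|\Lambda\lambda+\eta|^p\leq S^p(\xi^p+\eta^p).
\]
As $\Lambda\to\infty$, the left-hand side tends to $\xi^p+(h'\xi+\eta)^p$. Letting $h'\to h$, we get $S\geq N_p(h)$. If $\eta=0$, then $f_n\geq0$, and the same argument gives the bound $(1+h^p)^{1/p}$ for positive functions.
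\end{proof}

\begin{remark}\label{rem:p1}
For $p=1$ and every $w>0$ we have $B_{1,w}=C_{1,w}=1+\operatorname{ess\,sup}V/w$. The upper bound follows from $\|Hf\|_w\leq\int|f|V$. For the lower bound let $\lambda<\operatorname{ess\,sup}V/w$, fix $N$ large, and take $f=\ind{E}$, where $E\subset\{t\in[1/N,N]:\lambda w<V,\ w\leq N\}$ has small positive measure. Then $\|Hf\|_w\geq\lambda\|f\|_w$ and $Hf\leq N|E|$, so $\|Hf-f\|_w\geq(1+\lambda-2N|E|)\|f\|_w$.
\end{remark}

\section{The norm for a fixed weight}\label{sec:ode}

The proof of Theorem~\ref{thm:ode} is a dynamic programming argument with the Bellman function $\Phi(t)|F|^p$, where $F(t)=\int_0^tf$. In this section $K>1$ is arbitrary and
\[
v(x)=|1-x|^p-K^p|x|^p,\qquad s(t)=\frac{pt^{p-1}\Phi(t)}{w(t)},\qquad x(t)=\frac{f(t)}{Hf(t)}.
\]
At almost every point where $F\neq0$,
\begin{equation}\label{eq:bell}
\bigl(|Hf-f|^p-K^p|f|^p\bigr)w+\bigl(\Phi|F|^p\bigr)'=|Hf|^p\bigl[w\,(v(x)+sx)+t^p\Phi'\bigr].
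\end{equation}
Where $F=0$, the left-hand side equals $(1-K^p)|f|^pw\leq0$.

Let $Q_{p,w}$ be the best constant in \eqref{eq:main} for bounded $f$ with $0\leq f\leq Hf$. Clearly $A_{p,w}\leq Q_{p,w}$. We first prove part (a) together with the following statement.

\begin{proposition}\label{prop:Q}
For every $w>0$ in $B_p$, the condition on $\Phi$ in Theorem~\ref{thm:ode}(b), with $=$ or with $\leq$ in \eqref{eq:ode}, is equivalent to $Q_{p,w}\leq K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ode}(a) and Proposition~\ref{prop:Q}]
\emph{Sufficiency.} Let $\Phi$ satisfy \eqref{eq:ode} with $\leq$, and let $f\in L^p(w)$ belong to the relevant class, so that $x\in J$. Then \eqref{eq:bell} is nonpositive, and for $0<\varepsilon<T$,
\[
\int_\varepsilon^T\bigl(|Hf-f|^p-K^p|f|^p\bigr)w\leq\Phi(\varepsilon)|F(\varepsilon)|^p.
\]
If $J=[0,1]$, the right-hand side is at most $K^pW(\varepsilon)\|f\|_\infty^p$, which tends to $0$ with $\varepsilon$. In the other two cases we apply the inequality to $f\ind{(\varepsilon,\infty)}$, for which the right-hand side vanishes, and use Fatou's lemma. In all cases \eqref{eq:main} follows.

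\emph{Necessity.} Assume \eqref{eq:main} for the relevant class. Let $X(s)$ be the smallest point of $J$ at which $v(x)+sx$ attains its maximum. The function $X$ is increasing. Since $K>1$,
\[
|X(s)|\leq C(1+|s|^{p'-1}),\qquad 1\leq\Psi(s)\leq C(1+|s|^{p'}),
\]
and $\Psi$ is convex with $X(s)$ as a subgradient. For $(t,\Phi)$ in a compact subset of $(0,\infty)\times\RR$, the term $w\Psi(pt^{p-1}\Phi/w)$ and its Lipschitz constant in $\Phi$ are thus bounded by a multiple of $1+w+w^{1-p'}$. If $J=[0,1]$, a multiple of $1+w$ suffices. These bounds are locally integrable on $(0,\infty)$, so Carath\'eodory's existence and uniqueness theorem applies to \eqref{eq:ode}.

Let $\Phi_T$ be the solution with $\Phi_T(T)=0$, continued to the left to a maximal interval $(t_*,T]$. It is strictly decreasing. Fix $r\in(t_*,T)$ and define $s$ using $\Phi_T$. Put
\begin{equation}\label{eq:feed}
F(t)=\exp\int_r^tX(s(\tau))\,\frac{d\tau}\tau,\qquad f(t)=F'(t),\qquad r<t<T,
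\end{equation}
and $f=0$ on $[T,\infty)$. On $(0,r]$ let $f=1/r$ if $J=[0,1]$, and $f=w^{1-p'}/\sigma(r)$ otherwise. Then $\int_0^rf=1$, and $f/Hf=X(s)$ on $(r,T)$. The function $f$ belongs to the relevant class, and to $L^p(w)$ by the bound on $X$. The right-hand side of \eqref{eq:bell} vanishes on $(r,T)$. Hence, by \eqref{eq:main},
\begin{equation}\label{eq:apriori}
\Phi_T(r)=\int_r^T\bigl(|Hf-f|^p-K^p|f|^p\bigr)w\leq K^p\int_0^r|f|^pw.
\end{equation}
The last expression equals $K^pW(r)r^{-p}$ if $J=[0,1]$, and $K^p\sigma(r)^{1-p}$ otherwise.

This bound excludes blow-up, so $t_*=0$, and it does not depend on $T$. By uniqueness, $\Phi_T$ increases with $T$. Dominated convergence in the integral form of \eqref{eq:ode} shows that $\Phi=\lim_{T\to\infty}\Phi_T$ is a strictly positive solution on $(0,\infty)$. It satisfies the same bound.
\end{proof}

To obtain part (b), we show that the functions just constructed are decreasing.

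\begin{proof}[Proof of Theorem~\ref{thm:ode}(b)]
Let $\gamma=\max\{p-2,0\}$ and $w(t)=m(t)t^\gamma$ with $m$ increasing. Then $\rho\geq(1+\gamma)/(p-1-\gamma)\geq1$, so $A_{p,w}\geq1$. By Proposition~\ref{prop:Q} it suffices to prove that $Q_{p,w}\leq A_{p,w}$. Rounding $m$ down to integer powers of $1+\varepsilon$ changes both constants by a factor of at most $(1+\varepsilon)^{1/p}$. We may therefore assume that $m$ takes finitely many values on each compact subinterval of $(0,\infty)$.

Let $K>A_{p,w}$ and $J=[0,1]$. We claim that the function $f$ from \eqref{eq:feed} is decreasing. Granting this, \eqref{eq:apriori} remains valid, so the preceding proof produces $\Phi$. Then $Q_{p,w}\leq K$, as required.

On $(r,T)$ we have $f=xy$, where $x=X(s)\in[0,1]$ and $y=Hf$ is continuous and decreasing. At $r$ and at $T$ the function $f$ can only jump down. The same holds at the jumps of $m$, because $s$ jumps down there. So consider an interval on which $m$ is constant. On it, \eqref{eq:ode} becomes the autonomous equation
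\[
ts'=R(s),\qquad R(s)=(p-1-\gamma)s-p\Psi(s).
\]
Since $R$ is Lipschitz, $R(s(t))$ has constant sign on this interval. If $R(s)\leq0$, then $s$, $x$, and $f$ are decreasing. Assume that $R(s)>0$.

The maximum defining $\Psi(s)$ is then not attained at an endpoint of $J$. Indeed, if it is attained at $0$, then $s\leq-v'(0)=p$ and $\Psi(s)=1$. This gives $R(s)\leq0$, because $0<p-1-\gamma\leq1$. If it is attained at $1$, then $s\geq-v'(1)=pK^p$ and $\Psi(s)=s-K^p$. This gives $R(s)=pK^p-(1+\gamma)s\leq0$.

Thus $0<x<1$ and $v'(x)=-s$. Moreover, $v''(x)<0$. For $p=2$ this holds because $K>1$. For $p\neq2$, the only zero of $v''$ in $(0,1)$ is a point where it changes sign, and a local maximum cannot occur there. The set $\{v''<0\}\cap(0,1)$ is an interval, on which $v'$ is a diffeomorphism. Hence $x$ is a $C^1$ function of $t$, and $-v''(x)tx'=R(s)$. Since $tf'=y\,(tx'-x(1-x))$, we obtain
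\begin{align*}
-v''(x)\frac{tf'}y&=-(p-1-\gamma)v'(x)-pv(x)+pxv'(x)+x(1-x)v''(x)\\
&=p(p-2-\gamma)(1-x)^{p-1}-p\gamma K^px^{p-1}\leq0.
\end{align*}
So $f'\leq0$, which proves the claim. Together with Lemma~\ref{lem:low}(b), this completes the proof of Theorem~\ref{thm:ode}.
\end{proof}

\begin{remark}\label{rem:fail}
Part (b) fails for general $w\in B_p$. Let $E=\bigcup_{k\in\ZZ}[e^k,e^{k+1/p}]$ and $w_N=1/N+\ind{E}$, $N\geq1$. Then $W(t)\asymp t$ and $t^pV(t)\lesssim t$ uniformly in $N$, so the constants $A_{p,w_N}$ are bounded. Define $f$ by $f=1$ on $(0,1)$, $f=Hf$ on $(1,e^N)\setminus E$, and $f=0$ elsewhere. Then $(Hf)^p\asymp1/t$ on $(1,e^N)$. Hence $\|f\|_{w_N}^p\lesssim1$, while $\|Hf-f\|_{w_N}^p\gtrsim N$. Thus $Q_{p,w_N}\to\infty$.
\end{remark}

\section{Comparing \texorpdfstring{$H$ with $H^*$}{H with its dual}}\label{sec:dual}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
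For (a) we use Kolyada's reduction \cite{Ko}. By monotone convergence we may assume that $f$ is bounded and has compact support in $(0,\infty)$. Then $\varphi=H^*f$ is bounded, positive, and decreasing, and $H\varphi-\varphi=Hf$ by Fubini's theorem. Hence $\|Hf\|_w\leq A_{p,w}\|H^*f\|_w$. Conversely, every $\varphi\in\DD$ equals $H^*f$ with $f=-t\varphi'\geq0$. So $A_{p,w}$ is the best constant for each $w$, and (a), including its optimality, follows from Theorem~\ref{thm:A}.

For (b) consider the involutions $\tilde f(t)=f(1/t)/t$ and $\tilde w(t)=t^{p-2}w(1/t)$. A change of variables gives
\[
\|\tilde f\|_{\tilde w}=\|f\|_w,\qquad H\tilde f=\widetilde{H^*f},\qquad H^*\tilde f=\widetilde{Hf}.
\]
The functions $W$ and $V$ associated with $\tilde w$ are $V(1/t)$ and $W(1/t)$, respectively. Thus (b) for $w$ is the same statement as (a) for $\tilde w$.
\end{proof}

\end{document}
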